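\documentclass[journal,twocolumn]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\eu}{\mathrm{e}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Lev}{\mathbb{L}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\Gam}{\mathsf{Gam}}
\newcommand{\dd}{\,\mathrm{d}}
\allowdisplaybreaks

\title{Linear Estimation in Poisson Noise: Short Proofs and the Correct Stability Rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper revisits the theorem of Dytso and Poor on linearity of the conditional mean estimator in Poisson noise. Its exact part says that the estimator is linear only for a gamma input and zero dark current. Its quantitative part bounds the distance from the input to the gamma distribution by $\sqrt{\epsilon}/(1-c_1)$, where $\epsilon$ is the mean squared deviation of the estimator from a line of slope $c_1$. The exact part is proved in full from a first-order recursion. The quantitative part is shown to be false as stated: it fails already for a constant input. Summing the same recursion proves both of its inequalities, with the stated constant, for the output distribution. For the input distribution, the worst-case L\'evy distance is shown to be of exact order $1/\sqrt{\log(1/\epsilon)}$.
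\end{abstract}

\section{Introduction}

The Poisson channel is the standard model for observations made by counting. It maps an input $X\ge 0$ to an output $Y$ with conditional probability mass function (pmf)
\begin{align}
P_{Y|X}(y|x)=\frac{(ax+\lambda)^y}{y!}\eu^{-(ax+\lambda)},\quad y=0,1,\ldots,
\end{align}
where $a>0$ is the scaling factor, $\lambda\ge0$ is the dark current, and $0^0=1$. We write $Y=\mathcal{P}(U)$ with $U=aX+\lambda$.

Among the properties of the conditional mean studied by Dytso and Poor \cite{DP}, we take as the main result the one on linearity, which was later extended to vectors in \cite{DFP}. It has two parts.\footnote{Statement numbers refer to the arXiv texts of \cite{DP} and \cite{DFP}.} The \emph{exact part} \cite[Theorem~11]{DP} states that $\E[X|Y]$ is linear if and only if $\lambda=0$ and $X$ is gamma distributed. The \emph{quantitative part} \cite[Theorem~12]{DP} assumes that
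\begin{align}
\E\left[\left|\E[U|Y]-(c_1Y+c_2)\right|^2\right]\le\epsilon \label{eq:hyp}
\end{align}
for some $0<c_1<1$ and $c_2>0$, and asserts that
\begin{align}
\sup_{s>0}\frac{|\phi_U(s)-\phi_{U_\gamma}(s)|}{s}&\le\frac{\sqrt\epsilon}{1-c_1}, \label{eq:claimA}\\
\frac{\Lev^2(U,U_\gamma)}{2}&\le\frac{\sqrt\epsilon}{1-c_1}. \label{eq:claimB}
\end{align}
Here $U_\gamma$ is the gamma input with conditional mean $c_1Y+c_2$, $\phi$ denotes a characteristic function, and $\Lev$ is the L\'evy metric.

The proofs in \cite{DP} turn the orthogonality principle into a differential equation for a transform of $U$, and then compare exact and approximate solutions. We work instead with a recursion for the pmf of $Y$. This gives the exact part at full strength. The quantitative part cannot be proved at full strength, because \eqref{eq:claimA} and \eqref{eq:claimB} are false. We prove two sharp replacements.

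Several ingredients are known. For $\lambda=0$ the exact characterization is due to Johnson \cite{Johnson}; see \cite{DY} for exponential families. Recovering a mixture from its posterior mean by a recursion is also classical \cite{CP,Sapatinas}, so we claim no new idea for the exact part. Our bound for the output can be deduced from the Stein factor of Barbour, Gan and Xia \cite[Theorem~1.1]{BGX}, which is the shortest earlier route to it that we know. Their proof solves a Stein equation with a Markov semigroup and couples two birth--death processes. Ours needs only the triangle inequality. Finally, logarithmic rates are familiar in the recovery of Gaussian and Poisson mixing distributions \cite{Nguyen,HMS}, and moment matching is the usual source of lower bounds \cite{WY}. We have not found the counterexample, or the sharp rate under \eqref{eq:hyp}, in the literature.

\subsection{Notation}

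As in \cite{DP}, $\Gam(\alpha,\theta)$ has rate $\alpha$, shape $\theta$ and density
\begin{align}
g(u)=\frac{\alpha^\theta}{\Gamma(\theta)}u^{\theta-1}\eu^{-\alpha u},\quad u>0.
\end{align}
For $Y=\mathcal{P}(U)$ and a line $\ell(y)=c_1y+c_2$ we put
\begin{align}
p(y)=\PP[Y=y],\ \ m(y)=\E[U|Y=y],\ \ \delta=m-\ell .
\end{align}
If $U=0$ almost surely, we set $m\equiv0$; otherwise $p(y)>0$ for all $y$. When $0<c_1<1$ and $c_2>0$, we let
\begin{align}
U_\gamma\sim\Gam(\alpha,\theta),\quad \alpha=\frac{1-c_1}{c_1},\quad\theta=\frac{c_2}{c_1}, \label{eq:param}
\end{align}
and we denote the pmf of $Y_\gamma=\mathcal{P}(U_\gamma)$ by $q$.

For random variables with distribution functions $F$ and $G$, the L\'evy distance $\Lev$ is the infimum of all $h\ge0$ such that
\begin{align}
G(x-h)-h\le F(x)\le G(x+h)+h\quad\text{for all }x,
\end{align}
and the Wasserstein distance is $\W=\int|F-G|$. The symbols $C$ and $\kappa$ stand for positive constants that depend only on $(c_1,c_2)$ and may change from line to line.

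\subsection{Contributions and Outline}

\begin{enumerate}[leftmargin=*]
\item Section~\ref{sec:exact} treats exact linearity. Theorem~\ref{thm:unique} shows that the conditional mean determines the input, and Theorem~\ref{thm:linear} deduces the exact part.
\item Section~\ref{sec:approx} treats approximate linearity:
\begin{itemize}[leftmargin=*]
\item Example~\ref{ex:counter} disproves \eqref{eq:claimA} and \eqref{eq:claimB};
\item Theorem~\ref{thm:output} proves by one summation that $\W(Y,Y_\gamma)\le\sqrt\epsilon/(1-c_1)$, and Corollary~\ref{cor:output} recovers \eqref{eq:claimA} and \eqref{eq:claimB} for the outputs; and
\item Theorem~\ref{thm:input} finds the optimal rate for $\Lev(U,U_\gamma)$.
\end{itemize}
\end{enumerate}
No result of \cite{DP} is used in the proofs.

\section{Exact Linearity of the Conditional Mean}
\label{sec:exact}

\subsection{Two Identities for the Output Distribution}

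Since $p(y)=\E[U^y\eu^{-U}]/y!$, Bayes' rule gives the formula of Turing, Good and Robbins \cite{Good,Robbins}:
\begin{align}
(y+1)p(y+1)=m(y)p(y),\quad y=0,1,\ldots \label{eq:rec}
\end{align}
Conditioning on $U$ and summing the exponential series gives
\begin{align}
\E\left[(1-s)^Y\right]=\E\left[\eu^{-sU}\right],\quad s\in\mathbb{C},\ |1-s|\le1. \label{eq:pgf}
\end{align}

\begin{theorem}\label{thm:unique}
The function $m$ determines the distribution of $U$.
\end{theorem}
\begin{IEEEproof}
By \eqref{eq:rec}, $m$ determines $p$ up to a factor, which is fixed by $\sum_y p(y)=1$. By \eqref{eq:pgf}, $p$ determines the Laplace transform of $U$ on $(0,1)$. This transform is analytic on $(0,\infty)$ and determines the distribution.
\end{IEEEproof}

This is \cite[Theorem~8]{DP}, obtained there from Carleman's condition for the conditional moments.

\subsection{Which Inputs Give a Linear Estimator?}

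For the input \eqref{eq:param} we have $\alpha+1=1/c_1$, so the gamma integral gives
\begin{align}
\frac{\E[U_\gamma^{y+1}\eu^{-U_\gamma}]}{\E[U_\gamma^{y}\eu^{-U_\gamma}]}=\frac{y+\theta}{\alpha+1}=\ell(y). \label{eq:gamma}
\end{align}
Thus its conditional mean is $\ell$. A constant input gives a constant estimator for every $\lambda$. This trivial case is tacitly excluded in \cite{DP}, and we exclude it explicitly.

\begin{theorem}\label{thm:linear}
Let $X\ge0$ be non-constant, let $Y=\mathcal{P}(aX+\lambda)$, and let $b_1,b_2$ be real. Then $\E[X|Y=y]=b_1y+b_2$ for all $y=0,1,\ldots$ if and only if
\begin{itemize}[leftmargin=*]
\item $\lambda=0$; and
\item $0<b_1<\frac1a$, $b_2>0$ and $X\sim\Gam\big(\frac{1-ab_1}{b_1},\frac{b_2}{b_1}\big)$.
\end{itemize}
\end{theorem}
\begin{IEEEproof}
Put $c_1=ab_1$ and $c_2=ab_2+\lambda$, so that linearity reads $m=\ell$. Sufficiency is \eqref{eq:gamma}.

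Suppose that $m=\ell$. Then $c_2=m(0)>0$, and $c_1>0$ because
\begin{align}
c_1c_2=m(0)m(1)-m(0)^2=\mathrm{Var}(U|Y=0)>0 .
\end{align}
If $c_1\ge1$, then \eqref{eq:rec} makes $yp(y)$ non-decreasing, so $p(y)\ge p(1)/y$ is not summable. Hence $c_1<1$. By \eqref{eq:gamma} and Theorem~\ref{thm:unique}, $U$ is distributed as $U_\gamma$. Since $U\ge\lambda$ and $g>0$ on $(0,\infty)$, we get $\lambda=0$ and $X=U/a\sim\Gam(a\alpha,\theta)$.
\end{IEEEproof}

\section{Approximate Linearity of the Conditional Mean}
\label{sec:approx}

Throughout this section and the appendices, $0<c_1<1$ and $c_2>0$.

\subsection{A Counterexample to the Bounds \eqref{eq:claimA} and \eqref{eq:claimB}}

\begin{example}\label{ex:counter}
Let $U$ be a constant $u>0$, and take
\begin{align}
c_1=\frac1{u+1},\qquad c_2=\frac{u^2}{u+1}.
\end{align}
Then $\delta(Y)=-c_1(Y-u)$, so \eqref{eq:hyp} holds with $\epsilon=c_1^2u$, and
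\begin{align}
\frac{\sqrt\epsilon}{1-c_1}=\frac1{\sqrt u}.
\end{align}
However, $U_\gamma\sim\Gam(u,u^2)$ has mean $u$ and variance $1$ for every $u$. For $u=9$,
\begin{align}
|\phi_U(1)-\phi_{U_\gamma}(1)|\ge1-\left(\tfrac{82}{81}\right)^{-81/2}>0.39>\tfrac13,
\end{align}
which contradicts \eqref{eq:claimA}. As $u\to\infty$, $U_\gamma-u$ converges in distribution to a standard normal variable $Z$. Therefore $\Lev(U,U_\gamma)\to\Lev(0,Z)>0$, which contradicts \eqref{eq:claimB}.
\end{example}

\begin{remark}
The argument in \cite[Appendix~G]{DP} substitutes $is=\eu^{it}-1$ and uses $|\eu^{itY}|=1$. This requires real $t$, which confines $s$ to the circle $|1+is|=1$. The resulting estimate is then applied for real $s$, but that circle meets the real axis only at $0$. Example~\ref{ex:counter} also contradicts the one-dimensional case of \cite[Theorem~2]{DFP}.
\end{remark}

\subsection{Stability of the Output Distribution}

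The constant $\sqrt\epsilon/(1-c_1)$ is correct once inputs are replaced by outputs.

\begin{theorem}\label{thm:output}
Let $Y=\mathcal{P}(U)$ satisfy \eqref{eq:hyp}. Then $\E[Y]<\infty$ and
\begin{align}
\W(Y,Y_\gamma)\le\frac{\E|\delta(Y)|}{1-c_1}\le\frac{\sqrt\epsilon}{1-c_1}. \label{eq:W}
\end{align}
\end{theorem}
\begin{IEEEproof}
Let $A_N=\sum_{y\le N}yp(y)$. Summing \eqref{eq:rec} over $y<N$ gives $A_N\le c_1A_N+c_2+\E|\delta(Y)|$, so $\E[Y]<\infty$. The same applies to $Y_\gamma$.

Let $\Delta(y)=\PP[Y\le y]-\PP[Y_\gamma\le y]$, so that $\Delta(-1)=0$ and $p(y)-q(y)=\Delta(y)-\Delta(y-1)$. Subtracting $(y+1)q(y+1)=\ell(y)q(y)$ from \eqref{eq:rec} gives
\begin{align}
\big(y+1+\ell(y)\big)\Delta(y)&=(y+1)\Delta(y+1)\notag\\
&\quad+\ell(y)\Delta(y-1)-\delta(y)p(y).
\end{align}
Apply the triangle inequality and sum over $0\le y\le N$. For each such $y$, the term $|\Delta(y)|$ has coefficient $y+1+\ell(y)$ on the left and at most $y+\ell(y+1)$ on the right. These differ by $1-c_1$, so
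\begin{align}
(1-c_1)\sum_{y=0}^N|\Delta(y)|\le\E|\delta(Y)|+(N+1)|\Delta(N+1)|.
\end{align}
The last term tends to $0$ because both means are finite. Since $\W(Y,Y_\gamma)=\sum_y|\Delta(y)|$ and $\E|\delta(Y)|\le\sqrt\epsilon$, this proves \eqref{eq:W}.
\end{IEEEproof}

\begin{remark}
The bound is attained. If $U\sim\Gam(\alpha,\theta')$, then $\delta$ is the constant $c_1(\theta'-\theta)$, and $\W(Y,Y_\gamma)\ge|\E[Y]-\E[Y_\gamma]|=|\delta|/(1-c_1)$. The cancellation in the proof is a stationary form of the Wasserstein contraction of birth--death chains \cite{CJ}.
\end{remark}

\begin{corollary}\label{cor:output}
Assume \eqref{eq:hyp} and put $\eta=\sqrt\epsilon/(1-c_1)$. If $f$ is complex-valued and $|f(y+1)-f(y)|\le b$ for $y=0,1,\ldots$, then
\begin{align}
|\E[f(Y)]-\E[f(Y_\gamma)]|\le b\eta. \label{eq:lip}
\end{align}
Moreover, \eqref{eq:claimA} and \eqref{eq:claimB} hold with $(Y,Y_\gamma)$ in place of $(U,U_\gamma)$, and
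\begin{align}
\left|\E[\eu^{-sU}]-\E[\eu^{-sU_\gamma}]\right|\le|s|\eta,\quad|1-s|\le1. \label{eq:laplace}
\end{align}
\end{corollary}
\begin{IEEEproof}
The identity $\E[f(Y)]=f(0)+\sum_y(f(y+1)-f(y))\PP[Y>y]$ and Theorem~\ref{thm:output} give \eqref{eq:lip}. The choice $f(y)=\eu^{isy}$ gives \eqref{eq:claimA} for the outputs, and $f(y)=(1-s)^y$ gives \eqref{eq:laplace} by \eqref{eq:pgf}. Finally, $\Lev(Y,Y_\gamma)\le\min\{1,\sup_y|\Delta(y)|\}\le\min\{1,\eta\}$ gives \eqref{eq:claimB} for the outputs.
\end{IEEEproof}

Thus \eqref{eq:claimA} survives for the inputs in the form \eqref{eq:laplace}, on a disc that is tangent to the imaginary axis.

\subsection{Stability of the Input Distribution}

The line $\ell$ varies in Example~\ref{ex:counter}. The next result shows that fixing it does not rescue \eqref{eq:claimB}, even with a larger constant and a smaller power of $\epsilon$. It also confirms the qualitative conclusion of \cite{DP} that near-linearity forces a nearly gamma input.

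\begin{theorem}\label{thm:input}
There are $C,\kappa>0$, depending only on $(c_1,c_2)$, such that for $0<\epsilon\le\frac12$
\begin{align}
\frac{\kappa}{\sqrt{\log(1/\epsilon)}}\le\sup_U\Lev(U,U_\gamma)\le\frac{C}{\sqrt{\log(1/\epsilon)}},
\end{align}
where the supremum is over all inputs $U\ge0$ that satisfy \eqref{eq:hyp}.
\end{theorem}
\begin{IEEEproof}
The upper bound is proved in Appendix~\ref{app:upper} and the lower bound in Appendix~\ref{app:lower}.
\end{IEEEproof}

The upper bound rests on the following substitute for \eqref{eq:claimA}. Its proof uses the classical representation of the noncentral chi-squared distribution as a Poisson mixture; see \cite{BG}.

\begin{lem}\label{lem:cos}
Under \eqref{eq:hyp}, for every real $t$,
\begin{align}
\left|\E\big[\cos(t\sqrt U)\big]-\E\big[\cos(t\sqrt{U_\gamma})\big]\right|\le|t|\,\eu^{t^2/4}\frac{\sqrt\epsilon}{1-c_1}.
\end{align}
\end{lem}
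\begin{IEEEproof}
Let $R_y\sim\Gam(1,y+\frac12)$ and $f(y)=\E[\cos(t\sqrt{R_y})]$. With a uniformly random sign, $\pm\sqrt{R_y}$ has density $x^{2y}\eu^{-x^2}/\Gamma(y+\frac12)$ on $\mathbb{R}$. Since $y!\,\Gamma(y+\frac12)=\sqrt\pi\,(2y)!/4^y$,
\begin{align}
\sum_{y=0}^\infty\frac{u^y\eu^{-u}}{y!}\,\frac{x^{2y}\eu^{-x^2}}{\Gamma(y+\frac12)}
=\frac{\eu^{-(x-\sqrt u)^2}+\eu^{-(x+\sqrt u)^2}}{2\sqrt\pi}. \label{eq:mix}
\end{align}
Integrating against $\cos(tx)$ gives
\begin{align}
\E[f(Y)|U=u]=\eu^{-t^2/4}\cos(t\sqrt u).
\end{align}
We may take $R_{y+1}=R_y+V$ with $V$ an independent standard exponential variable. Hence $|f(y+1)-f(y)|\le|t|\,\E[\sqrt V]\le|t|$, and \eqref{eq:lip} applies.
\end{IEEEproof}

\begin{remark}
By \eqref{eq:mix}, randomizing a Poisson observation of $U$ produces an observation of $\pm\sqrt U$ in Gaussian noise of variance $\frac12$. The factor $\eu^{t^2/4}$ is the cost of removing that noise. This is why the rate in Theorem~\ref{thm:input} is that of Gaussian deconvolution.
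\end{remark}

\section{Conclusion and Outlook}

The recursion \eqref{eq:rec} has given the exact linearity theorem of \cite{DP} and, after one summation, a sharp stability bound for the output. The corresponding bounds claimed for the input are false, and the correct L\'evy rate is logarithmic. Table~\ref{tab:summary} collects the results.

\begin{table}[h]
\caption{Summary of Results.}\label{tab:summary}
\centering
\begin{tabular}{|p{3.7cm}|p{3.9cm}|}
\hline
Statement & Status\\ \hline
$m$ determines the input & True (Theorem~\ref{thm:unique})\\ \hline
Linear iff gamma and $\lambda=0$ & True (Theorem~\ref{thm:linear})\\ \hline
\eqref{eq:claimA} and \eqref{eq:claimB} for inputs & False (Example~\ref{ex:counter})\\ \hline
\eqref{eq:claimA} and \eqref{eq:claimB} for outputs & True (Corollary~\ref{cor:output})\\ \hline
Worst-case $\Lev(U,U_\gamma)$ & Of order $1/\sqrt{\log(1/\epsilon)}$ (Theorem~\ref{thm:input})\\ \hline
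\end{tabular}
\end{table}

Two questions are left open here:
\begin{itemize}[leftmargin=*]
\item the exact worst-case order of the left side of \eqref{eq:claimA}; and
\item the analog of Theorem~\ref{thm:input} for the vector channel of \cite{DFP}.
\end{itemize}

\appendices

\section{Proof of the Upper Bound in Theorem~\ref{thm:input}}
\label{app:upper}

We use Selberg's majorant and minorant of an interval; see \cite{Vaaler}. Let $K(x)=(2\sin(x/2)/x)^2$, so that $K(x)\le4/x^2$ and $\int K=2\pi$. For all $r,T>0$ there are even, continuous, integrable functions $S_-\le1_{[-r,r]}\le S_+$ such that
\begin{align}
S_+(x)-S_-(x)=K(T(x-r))+K(T(x+r)) \label{eq:selberg}
\end{align}
and $\widehat S_\pm(t)=\int S_\pm(x)\eu^{-itx}\dd x$ vanishes for $|t|>T$.

Let $F$ and $G$ be the distribution functions of $U$ and $U_\gamma$. Put $T=\sqrt{\log(1/\epsilon)}$, fix $u\ge1/T$, and take $r=\sqrt u$. By \eqref{eq:selberg}, $S_\pm$ is within $4\pi/T$ of $1_{[-r,r]}$ in $L^1$. Hence $|t\widehat S_\pm(t)|\le2+4\pi$ for $|t|\le T$. Inserting
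\begin{align}
S_\pm(x)=\frac1{2\pi}\int_{-T}^T\widehat S_\pm(t)\cos(tx)\dd t
\end{align}
and using Lemma~\ref{lem:cos} with $\sqrt\epsilon=\eu^{-T^2/2}$, we obtain
\begin{align}
\left|\E[S_\pm(\sqrt U)]-\E[S_\pm(\sqrt{U_\gamma})]\right|\le CT\eu^{-T^2/4}\le\frac CT .
\end{align}
Since $S_-\le1_{[-r,r]}\le S_+$, it follows that
\begin{align}
|F(u)-G(u)|\le\E\big[(S_+-S_-)(\sqrt{U_\gamma})\big]+\frac CT. \label{eq:sandwich}
\end{align}

On $[0,r/2)$ we have $S_+-S_-\le32/(T^2u)\le32/T$. On $[r/2,\infty)$ consider the density of $\sqrt{U_\gamma}$, which is proportional to $x^{2\theta-1}\eu^{-\alpha x^2}$. It is at most $C$ if $\theta\ge\frac12$ or $u\ge1$. Otherwise it is at most $Cu^{\theta-1/2}\le Cg(u)$. As $\int(S_+-S_-)=4\pi/T$, \eqref{eq:sandwich} gives a constant $C_0\ge1$, depending only on $(c_1,c_2)$, with
\begin{align}
|F(u)-G(u)|\le\frac{C_0}{T}\big(1+g(u)\big),\quad u\ge\frac1T. \label{eq:pointwise}
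\end{align}

It remains to absorb the term $g(u)$ by a horizontal shift. Let $\kappa_0=2^{-|\theta-1|}\eu^{-\alpha}$ and $h=C_0/(\kappa_0T)$. We show that $\Lev(U,U_\gamma)\le3h$, and may assume $h\le1$. If $u\ge2h$, then $g\ge\kappa_0g(u)$ on $[u-h,u+h]$. So $G(u+h)-G(u)$ and $G(u)-G(u-h)$ are both at least $C_0g(u)/T$, and \eqref{eq:pointwise} yields
\begin{align}
G(u-h)-h\le F(u)\le G(u+h)+h .
\end{align}
If $0\le u<2h$, then $G(u-3h)=0$ and
\begin{align}
F(u)\le F(2h)\le G(3h)+h\le G(u+3h)+h .
\end{align}
For $u<0$ both $F(u)$ and $G(u)$ vanish. Hence $\Lev(U,U_\gamma)\le3h$, as required.

\section{Proof of the Lower Bound in Theorem~\ref{thm:input}}
\label{app:lower}

We construct an input whose conditional mean is exactly linear on a long initial range, but whose atoms are far apart. Exponential tilts of discrete measures with prescribed moment relations are also used in \cite{BDP}, for conditional medians.

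Take the $n$-point Gauss quadrature rule for the weight $\eu^{-x}g(x)\propto x^{\theta-1}\eu^{-x/c_1}$ \cite[Chs.~III and~V]{Szego}. It has positive nodes $x_j$ and positive weights $w_j$, and it is exact for polynomials of degree less than $2n$. The nodes are the zeros of a Laguerre polynomial:
\begin{align}
\prod_{j=1}^n\Big(1-\frac x{x_j}\Big)=\sum_{k=0}^n\binom nk\frac{(-x/c_1)^k}{\theta(\theta+1)\cdots(\theta+k-1)}. \label{eq:laguerre}
\end{align}
The Hermite interpolant of $x^y$ with double nodes $x_j$ has degree less than $2n$. It lies below $x^y$ on $[0,\infty)$, because the $2n$-th derivative of $x^y$ is non-negative there. Integrating it gives
\begin{align}
\frac1{y!}\sum_jw_jx_j^y\le q(y),\quad\text{with equality for }y<2n. \label{eq:quad}
\end{align}
Let $U$ put mass $w_j\eu^{x_j}/M$ at $x_j$, where $M=\sum_jw_j\eu^{x_j}\ge q(0)$. Then $Mp(y)$ is the left side of \eqref{eq:quad}. Therefore $p\le q/q(0)$, and \eqref{eq:rec} gives $\delta(y)=0$ for $y\le2n-2$.

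For the remaining $y$ we use $\delta^2\le m^2+\ell^2$ and
\begin{align}
m(y)^2p(y)&\le\E[U^2|Y=y]\,p(y)\notag\\
&=(y+1)(y+2)p(y+2).
\end{align}
Since $q(y+1)/q(y)\to c_1<1$, we conclude that
\begin{align}
\E[\delta(Y)^2]\le C\sum_{y\ge2n-1}y^2q(y)\le C\eu^{-\kappa n}. \label{eq:small}
\end{align}

Next, set $x=-1$ in \eqref{eq:laguerre}, and use $\binom nk\le n^k/k!$ and $\theta+j\ge(j+1)\min\{\theta,1\}$. If $J$ nodes lie in $(0,1]$, then
\begin{align}
2^J\le\prod_{j=1}^n\Big(1+\frac1{x_j}\Big)\le\sum_{k=0}^\infty\frac{(Cn)^k}{(k!)^2}\le\eu^{2\sqrt{Cn}}.
\end{align}
So $J\le C\sqrt n$, and some interval $(v,v+d)\subset[\frac12,1]$ with $d\ge\kappa/\sqrt n$ contains no node.

The distribution function $F$ of $U$ is constant on $[v,v+d)$. Thus, if $\Lev(U,U_\gamma)<h<d/4$, then
\begin{align}
G(v+d-h)-h\le F(v)\le G(v+h)+h,
\end{align}
and so $2h\ge\frac d2\min_{[1/2,1]}g$. In every case, therefore, $\Lev(U,U_\gamma)\ge\kappa/\sqrt n$. By \eqref{eq:small}, the hypothesis \eqref{eq:hyp} holds for $n=\lceil C\log(1/\epsilon)\rceil$ with $C$ large enough. This proves the lower bound.

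\end{document}
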